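# Zariski's superabundance formula for Galois covers of normal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artal, Cogolludo and Martín-Morales expressed the irregularity of a cyclic cover of a weighted projective plane as a sum of superabundances. We extend their theorem to arbitrary finite Galois groups and to projective surfaces with arbitrary normal singularities, under explicit conditions on the branch curve or the canonical class. When the branch curve lacks positivity, a correction appears, and it comes from a single fibration. We also answer their open question on Zariski pairs, and obtain infinitely many Zariski pairs with cyclic fundamental group.

## 1. Introduction

### Known results

Zariski [Z] discovered that the irregularity of a cyclic multiple plane is the superabundance of a linear system defined by the singularities of the branch curve. The strongest versions known to me are the following.

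* Cyclic covers of $\mathbb P^2$ are treated in [E, LV, A], and abelian covers of $\mathbb P^2$ by Libgober [L1] and Naie [Na].
* On smooth surfaces, Vaquié [V] and Libgober [L2] treat cyclic and abelian covers under positivity assumptions. Budur [B] expresses $h^{p,0}$ of abelian covers of smooth varieties through the cohomology of multiplier ideals.
* On singular surfaces, Artal, Cogolludo and Martín-Morales prove the formula for cyclic covers of weighted projective planes $\mathbb P^2_w$ [ACM1, Theorem 4.4]. In [ACM3] they treat cyclic covers of certain quotients of (curve) $\times\,\mathbb P^1$, for branch curves with $\mathbb Q$-normal crossings. There the irregularity comes from two covers of $\mathbb P^1$.

In all these results the group is abelian and the base has at most cyclic quotient singularities.

### Notation

We work over $\mathbb C$. Pull-backs and intersection numbers on normal surfaces are those of Mumford [M]. A $\mathbb Q$-divisor is *big* if it is numerically ample plus effective. It is *pseudo-effective* if its numerical class is a limit of effective classes.

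Let $f:Z\to X$ be a finite Galois cover of irreducible normal projective surfaces, with group $G$. Let $\sigma:W\to Z$ be an equivariant resolution. For an irreducible representation $V$ of $G$ and a $G$-module or $G$-sheaf $M$, put $M_V=\operatorname{Hom}_G(V,M)$. We want to compute
$$q_V=\dim H^0(W,\Omega^1_W)_V,\qquad\text{so that}\quad q(W)=\sum_V q_V\dim V .$$

**Superabundance.** Define sheaves on $X$ by
$$\mathcal M_V=(f_*\sigma_*\omega_W)_V\ \subset\ \mathcal K_V=(f_*\omega_Z)_V .$$
Their quotient has finite length, and its stalks depend only on the germs of the cover. Put
$$s_V=\dim\operatorname{coker}\Big(H^0(X,\mathcal K_V)\to\bigoplus_{P\in X}\mathcal K_{V,P}/\mathcal M_{V,P}\Big).$$
For characters, Proposition 2 makes this map explicit. On $\mathbb P^2_w$ it is the map $\pi^{(k)}$ of [ACM1].

**Ramification.** For an irreducible curve $R\subset Z$, let $I_R\subset G$ be the cyclic subgroup fixing $R$ pointwise. For $C=f(R)$, let $e_C$ be the order of the image of $I_R$ in $GL(V)$. Put
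$$B_V=\bigcup_{V^{I_R}=0}f(R),\qquad \Lambda_V=\sum_C\Big(1-\frac1{e_C}\Big)C,\qquad \Lambda'_V=\sum_{C\not\subset B_V}\Big(1-\frac1{e_C}\Big)C .$$
For a character $\chi$, the curve $B_\chi$ is the branch curve of $Z/\ker\chi\to X$, and $\Lambda'_\chi=0$.

**Fibrations.** A *fibration* is a surjective morphism $\varphi:X\to T$ onto a smooth curve with connected fibres, taken up to isomorphism of $T$. Let $Z\to\Sigma_\varphi\to T$ be the Stein factorization of $\varphi f$, and put
$$c_V(\varphi)=\dim H^0(\Sigma_\varphi,\Omega^1)_V .$$
This is zero unless $V$ factors through $\operatorname{Gal}(\Sigma_\varphi/T)$, and then it is given by the Chevalley–Weil formula. For example, if $\chi\ne1$ is the character of an $n$-th root of $F\in\mathbb C(T)$, then
$$c_\chi(\varphi)=g(T)-1+\sum_{t\in T}\{-\operatorname{ord}_t(F)/n\},$$
where $\{\cdot\}$ is the fractional part.

### New results

**Theorem A.** *Let $X$, $G$ and $V$ be arbitrary as above.*

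1. *If $B_V$ supports a divisor of positive self-intersection, then $q_V=s_V$.*
2. *The formula*
$$q_V=s_V+\sum_{\varphi}c_V(\varphi)\tag{$\star$}$$
*holds, with at most one nonzero term in the sum over fibrations, as soon as one of the following is satisfied:*
   * (a) *$B_V$ is nonempty and its intersection matrix is not negative definite;*
   * (b) *no positive multiple of $K_X+\Lambda_V$ is linearly equivalent to an effective divisor;*
   * (c) *$-(K_X+\Lambda'_V)$ is big;*
   * (d) *$-(K_X+\Lambda'_V)$ is pseudo-effective and $Z/\ker V$ is not birational to an abelian surface.*

The plane $\mathbb P^2_w$ has ample anticanonical divisor and no fibration. So the main theorem of [ACM1] is the case $X=\mathbb P^2_w$, $G$ cyclic, of (c).

**Corollary B.**

1. *Suppose $-K_X$ is big. Then $(\star)$ holds for every abelian cover of $X$. The uncorrected formula $q_\chi=s_\chi$ holds for all abelian covers if and only if $X$ has no fibration. For a projective toric surface, this happens exactly when its fan has no two opposite rays.*
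2. *If $-K_X$ is pseudo-effective, then $(\star)$ holds for every character $\chi$, unless $Z/\ker\chi$ is birational to an abelian surface.*
3. *If $X$ has no curve of negative self-intersection, then $(\star)$ holds for every character ramified along a curve. On the surfaces of [ACM3] it holds for all abelian covers, with arbitrarily singular branch curve.*
4. *If $X=\mathbb P^2_w$, then $q_V=s_V$ unless $G$ is generated by elements having a nonzero fixed vector in $V$. In particular, $q(W)=\sum_V s_V\dim V$ when $G$ is abelian, the quaternion group $Q_8$, or the non-abelian group of order $p^3$ and exponent $p^2$ for an odd prime $p$.*

Theorem C in §5 gives a sharp numerical criterion for $q_V=s_V$ which also applies when the inertia groups have fixed vectors. Outside (a)–(d), formula $(\star)$ can fail (Examples 6 and 7), and I do not claim a general formula there.

The last result concerns the Zariski pairs of [ACM1, ACM2]. Let $w=(\alpha_1,\alpha_2,\alpha_3)$ be pairwise coprime. Let $\beta_1,\beta_2$ be positive integers with $\alpha_1\beta_1+\alpha_2\beta_2=\alpha_1\alpha_2+\alpha_3$. By [ACM2, §1.4], the map
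$$\Phi:\mathbb P^2_w\dashrightarrow\mathbb P^2,\qquad [x:y:z]\mapsto[y^{\alpha_1}z:x^{\alpha_2}z:x^{\beta_1}y^{\beta_2}]$$
is birational. Let $\Gamma=\{\gamma=0\}$ be a smooth cubic having the three coordinate lines as inflectional tangents, and put $C_\Gamma=\{\gamma\circ\Phi=0\}$.

The three flexes may or may not be collinear. In both cases $C_\Gamma$ has the same degree and resolution graph. In [ACM2, §2.1] the two cases are distinguished by the fundamental group when $\alpha_1\alpha_2\alpha_3\beta_1\beta_2$ is odd. When this product is even, both groups are shown there to be cyclic of order $3(\alpha_1\alpha_2+\alpha_3)$. The case $w=(1,1,3)$, $\beta=(2,2)$ is explicitly left open in [ACM1, §5.4].

**Theorem D.** *For every $w$ and $\beta$, the complement $\mathbb P^2_w\setminus C_\Gamma$ in the collinear case is not homeomorphic to the complement in the non-collinear case. So all these pairs are Zariski pairs.*

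**Credit for methods.** Combining one-forms with the Hodge index theorem follows the classical approach to Ramanujam's vanishing theorem [R]. For characters, Theorem A(1) can also be deduced from Sakai's vanishing theorem [Sa]. Theorem C is modelled on Nori's inequality [No]. The use of intersection lattices of open covers as topological invariants follows Shimada [Sh].

## 2. The local modules

Consider a finite extension of function fields of surfaces. Let $E'$ be a prime divisor lying over a prime divisor $E$, with ramification index $e$. A rational 2-form $\omega$ of the smaller field satisfies
$$\operatorname{ord}_{E'}\omega+1=e\,(\operatorname{ord}_E\omega+1).\tag{1}$$
In particular, $\omega$ is regular along $E'$ if and only if it is regular along $E$.

**Lemma 1.** *The sheaves $\mathcal K_V$ and $\mathcal M_V$ do not change when $Z$ is replaced by $Z/\ker V$.*

*Proof.* A section of $\mathcal K_V$ over an open set $U$ is a $G$-map from $V$ to the rational 2-forms on $Z$, whose values are regular along all prime divisors of $f^{-1}(U)$. It lies in $\mathcal M_V$ if and only if the values are also regular along all exceptional divisors over $f^{-1}(U)$. The values are invariant under $\ker V$, so they are rational forms on $Z/\ker V$. Now apply (1). ∎

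By Lemma 1 and Kummer theory, every character can be described as follows. Let $\mathcal C=\sum n_j\mathcal C_j$ and $H$ be Weil divisors with $\mathcal C-dH=\operatorname{div}F$. Let $\mathbb C(Z)=\mathbb C(X)(t)$ with $t^d=F$, and let $\chi$ be the character of $t^{-k}$. By complex conjugation, $q_\chi$ is the dimension of the eigenspace of $H^1(W,\mathcal O_W)$ for the character of $t^k$. This is the number studied in [ACM1].

Let $\pi:Y\to X$ be an embedded $\mathbb Q$-resolution. That is, $Y$ has cyclic quotient singularities, and the strict transform of $\mathcal C$ together with the exceptional curves $E_v$ has $\mathbb Q$-normal crossings. Write
$$\pi^*\mathcal C_j=\hat{\mathcal C}_j+\sum_v m_{vj}E_v,\qquad K_Y=\pi^*K_X+\sum_v(\nu_v-1)E_v .$$

**Proposition 2.** *On any normal projective surface,*
$$\mathcal K_\chi\cong\mathcal O_X\Big(K_X+kH-\sum_j\lfloor kn_j/d\rfloor\,\mathcal C_j\Big).$$
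*A germ $g$ at $P$, with zero divisor $D_g$, lies in $\mathcal M_{\chi,P}$ if and only if*
$$\operatorname{mult}_{E_v}\pi^*D_g>\sum_j\{kn_j/d\}\,m_{vj}-\nu_v\quad\text{for all }E_v\subset\pi^{-1}(P).$$

*Proof.* Let $\omega_0$ be a rational 2-form with divisor $K_X$. The rational 2-forms with character $\chi$ are $g\,t^{-k}\omega_0$, for $g\in\mathbb C(X)$. Put
$$\Theta=-\tfrac kd\operatorname{div}F,\qquad \Delta=\lceil\Theta\rceil-\Theta=\sum_j\{kn_j/d\}\,\mathcal C_j,\qquad D_g=\operatorname{div}g+K_X+\lceil\Theta\rceil .$$
By (1), the form is regular above a prime divisor $E\subset Y$ if and only if $E$ has coefficient $>-1$ in
$$\operatorname{div}_Yg+K_Y+\pi^*\Theta=\pi^*D_g-\pi^*\Delta+\sum_v(\nu_v-1)E_v .$$
For non-exceptional $E$, these conditions say $D_g\ge0$. For exceptional $E$, they are the stated inequalities.

No further divisors need to be tested. Indeed, the normalization of $Y$ in $\mathbb C(Z)$ is locally analytically toric, so it has rational singularities. Hence 2-forms regular on its smooth locus are regular on a resolution. ∎

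## 3. The defect

We say that a one-form *vanishes on a curve* if its pull-back to the normalization of the curve is zero. Curves on $Z$ are identified with their strict transforms on $W$. Put
$$N=\{\eta\in H^0(W,\Omega^1_W):\ \eta\text{ vanishes on every $\sigma$-exceptional curve}\}.$$

**Proposition 3.** *We always have $q_V=h^1(X,\mathcal M_V)=s_V+\dim N_V$.*

*Proof.* The map $\eta\mapsto[\bar\eta]$ is an equivariant antilinear isomorphism $H^0(W,\Omega^1_W)\to H^1(W,\mathcal O_W)$. By the Leray sequence,
$$H^1(Z,\mathcal O_Z)=\ker\big(H^1(W,\mathcal O_W)\to H^0(Z,R^1\sigma_*\mathcal O_W)\big).$$
We claim that this subspace corresponds to $N$. By GAGA we may argue analytically.

Suppose $[\bar\eta]$ is in the kernel. Then it pulls back to zero in $H^1(\mathcal O)$ of the normalization of each exceptional curve. By Hodge theory on that curve, $\eta$ vanishes on it.

Conversely, let $\eta\in N$ and let $E$ be an exceptional fibre. Since $\eta$ is closed, at each $x\in E$ it has a unique local primitive vanishing at $x$. This primitive is constant on each branch of $E$, so it vanishes on $E$ near $x$. The local primitives therefore glue to a holomorphic function $h$ near $E$. There $\bar\eta=\bar\partial\bar h$, so $[\bar\eta]$ is in the kernel. This proves the claim.

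Normal surfaces are Cohen–Macaulay, so Serre duality applies to both $W$ and $Z$. For a finite group, the dual and the conjugate of a representation are isomorphic. Hence, as $G$-modules,
$$H^1(W,\omega_W)\cong H^0(W,\Omega^1_W),\qquad H^1(Z,\omega_Z)\cong N .$$

The Grauert–Riemenschneider theorem says $R^1\sigma_*\omega_W=0$. So $H^1(Z,\sigma_*\omega_W)=H^1(W,\omega_W)$, and we get an exact sequence
$$H^0(\omega_Z)\to H^0(\omega_Z/\sigma_*\omega_W)\to H^1(W,\omega_W)\to H^1(Z,\omega_Z)\to0 .$$
Apply the exact functor $\operatorname{Hom}_G(V,-)$. ∎

**Lemma 4.** *Let $\alpha\in N_V$, let $R\subset Z$ be an irreducible curve, and let $v\in V$ satisfy $\sum_{g\in I_R}gv=0$. Then $\alpha(v)$ vanishes on $R$.*

*Proof.* The group $I_R$ fixes $R$ pointwise. So the forms $g\,\alpha(v)$, for $g\in I_R$, all have the same pull-back to $R$. Their sum is zero. ∎

**Lemma 5.** *If a nonzero $\eta\in N$ vanishes on every component of a divisor $D$ on $Z$, then $D^2\le0$.*

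*Proof.* The class $\theta=[i\eta\wedge\bar\eta]\in H^{1,1}(W,\mathbb R)$ is nonzero, since it pairs positively with a Kähler class. It satisfies $\theta^2=0$ and $\theta\cdot\sigma^*D=0$. If $D^2>0$, the Hodge index theorem makes the orthogonal complement of $\sigma^*D$ in $H^{1,1}(W,\mathbb R)$ negative definite, a contradiction. ∎

## 4. Proofs of Theorem A and Corollary B

### Proof of Theorem A

If $V^{I_R}=0$, then $\sum_{g\in I_R}gv=0$ for every $v\in V$. So Lemma 4 gives:
$$\text{all values of every }\alpha\in N_V\text{ vanish on all components of }f^{-1}(B_V).\tag{2}$$

**Part (1).** Let $D$ be supported on $B_V$ with $D^2>0$. Then $(f^*D)^2>0$. By (2) and Lemma 5, $N_V=0$. Apply Proposition 3.

**Part (2).** Replacing $Z$ by $Z/\ker V$ does not change $s_V$ or $q_V$, by Lemma 1 and Proposition 3. It replaces $\Sigma_\varphi$ by $\Sigma_\varphi/\ker V$, so it does not change $c_V(\varphi)$. The hypotheses are also unchanged. So we assume that $V$ is faithful.

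For any fibration $\varphi$, forms pulled back from $\Sigma_\varphi$ lie in $N$. If $N_V=0$, then all $c_V(\varphi)$ vanish and $(\star)$ holds. Assume from now on that $N_V\ne0$.

Let $\mathcal D$ be the $G$-stable set of curves on $W$ consisting of the $\sigma$-exceptional curves and the components of $f^{-1}(B_V)$. Let $N'\subset N$ be the space of forms vanishing on all of them. By (2), $N'_V=N_V$.

Let $A$ be the quotient of $\operatorname{Alb}(W)$ by the abelian subvariety generated by the images of the Jacobians of the normalized curves in $\mathcal D$. Pull-back identifies $H^0(A,\Omega^1_A)$ with $N'$. The map $W\to A$ contracts every curve of $\mathcal D$. Since $Z$ is normal, it factors through a morphism $a:Z\to A$. This morphism is equivariant for an affine action of $G$ on $A$. It is nonconstant because $N'\neq0$.

*Case 1: $a(Z)$ is a curve.* Let $Z\to\Sigma\to A$ be the Stein factorization. The group $G$ acts on $\Sigma$, and the induced map $\varphi:X\to\Sigma/G$ is a fibration with $\Sigma_\varphi=\Sigma$. We have
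$$N'\subset H^0(\Sigma,\Omega^1)\subset N,$$
so $\dim N_V=c_V(\varphi)$.

Suppose $c_V(\varphi')>0$ for some fibration $\varphi'$. Then a nonzero form is pulled back from both $\Sigma_{\varphi'}$ and $\Sigma$. The general fibres of both maps are integral curves of this form, so they coincide, and $\varphi'=\varphi$. Proposition 3 now gives $(\star)$.

*Case 2: $a(Z)$ is a surface.* We show that (a)–(d) all fail.

The curves of $\mathcal D$ are contracted by the birational part of the Stein factorization of $W\to A$. So their intersection matrix is negative definite [M]. For a nonzero divisor $D$ supported on $B_V$, we get $|G|\,D^2=(\sigma^*f^*D)^2<0$. So (a) fails.

Some 2-form on $A$ pulls back to a nonzero form on $W$. Hence $K_W$ and $K_Z$ are linearly equivalent to effective divisors. Since $V$ is faithful, $K_Z=f^*(K_X+\Lambda_V)$. Pushing forward by $f$ shows that (b) fails.

Let $M$ be the pull-back to $Z$ of an ample divisor on $A$. It is nef, has $M^2>0$, and has degree zero on the components of $f^{-1}(B_V)$. Therefore
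$$0\le K_W\cdot\sigma^*M=K_Z\cdot M=f^*(K_X+\Lambda'_V)\cdot M .$$
Under (c) the right side would be negative. So (c) fails.

Finally, suppose that $-(K_X+\Lambda'_V)$ is pseudo-effective. Then $K_W\cdot\sigma^*M=0$. Every effective pluricanonical divisor of $W$ is thus supported on the finitely many curves contracted by $W\to A$. Hence $\kappa(W)=0$. Since $q(W)\ge2$, the Enriques classification shows that $W$ is birational to an abelian surface. So (d) fails. ∎

### Proof of Corollary B

(1) Formula $(\star)$ follows from (c). If $X$ has no fibration, it reads $q_\chi=s_\chi$. If $\varphi:X\to T$ is a fibration, pull back a double cover of $T$ branched at four points. Its nontrivial character has $c_\chi(\varphi)=g(T)+1>0$.

On a projective toric surface, $-K_X$ is the reduced boundary. The boundary supports an effective ample divisor, so $-K_X$ is big. Fibrations correspond to basepoint-free invariant divisors whose polytope is a segment. These exist exactly when the fan has two opposite rays.

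(2) This is (d).

(3) The first claim is (a). A surface of [ACM3] is a finite quotient of a product of a curve with $\mathbb P^1$, so it has no negative curve. If $B_\chi=\emptyset$, then $\Lambda_\chi=0$, and (b) holds because $K_X$ has degree $-2$ on a general fibre of the ruling.

(4) Take the weights pairwise coprime. The complement of the three vertices in $\mathbb P^2_w$ is the quotient of $\mathbb C^3$ minus the coordinate axes by a free $\mathbb C^*$-action, so it is simply connected. By purity of the branch locus, the cyclic groups $I_R$ generate $G$. If the elements with a nonzero fixed vector do not generate $G$, then $B_V\ne\emptyset$. All curves on $\mathbb P^2_w$ have positive self-intersection, so Theorem A(1) applies.

For the listed groups, characters are covered by (1). In the two-dimensional irreducible representation of $Q_8$, only the identity fixes a nonzero vector. For the group of order $p^3$, the centre acts by nontrivial scalars when $\dim V>1$, and $g\mapsto g^p$ is a homomorphism onto the centre. Elements with a nonzero fixed vector lie in its kernel, which is a proper subgroup. ∎

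## 5. Inertia with fixed vectors, and sharpness

Let $C\subset X$ be an irreducible branch curve whose inertia groups have order $e$. For each such group $I$, let $R_I$ be the sum of the components $R$ of $f^{-1}(C)$ with $I_R=I$. For $P\in C$, choose $z\in f^{-1}(P)$ with stabilizer $G_z$, and put
$$\varepsilon_P=\frac{e^2}{|G_z|}\sum_{I\ne J}(R_I\cdot R_J)_z .$$
The sum is over ordered pairs. This number depends only on the germ of the cover and of $C$ at $P$.

**Theorem C.** *If $C^2>\sum_P\varepsilon_P$, then $q_V=s_V$ for every irreducible $V$ on which the inertia groups over $C$ act nontrivially.*

*Suppose that $X$ is smooth at $P$ and that no other branch curve passes through $P$. Then:*

* *$\varepsilon_P=0$ at a smooth point of $C$, and $\varepsilon_P\in\{0,2\}$ at a node;*
* *$\varepsilon_P=mn(1-1/k)$ at a singularity $x^m=y^n$ with $\gcd(m,n)=1$, where $k$ is the number of divisors $R_I$ through $z$.*

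*Proof.* Squaring $f^*C=e\sum_IR_I$ gives
$$e^2\sum_IR_I^2=|G|\Big(C^2-\sum_P\varepsilon_P\Big)>0 .$$
So $R_I^2>0$ for some $I$. Choose $v\ne0$ with $\sum_{g\in I}gv=0$. For every $\alpha\in N_V$, Lemmas 4 and 5 give $\alpha(v)=0$. Since $V$ is irreducible, $\alpha=0$. Proposition 3 gives $q_V=s_V$.

At a smooth point or a node, the germ of the cover is toric, with exactly one branch over each branch of $C$. This gives $\varepsilon_P=0$ at a smooth point. At a node, the two branches upstairs have intersection number $|G_z|/e^2$ by the projection formula. So $\varepsilon_P$ is $2$ if their inertia groups differ, and $0$ otherwise.

For $x^m=y^n$, take the weighted blow-up resolving $C$. Its exceptional curve $E$ satisfies $E^2=-1/(mn)$ and $\hat C\cdot E=1$. The normalized pull-back of the cover is locally toric. Its fibre $E'$ over $z$ is thus locally irreducible and connected, hence irreducible. Also, the strict transforms $\hat R_I$ are pairwise disjoint near $E'$.

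Since $C$ is unibranch, $G_z$ permutes the $k$ germs $R_I$ transitively. So $b=\hat R_I\cdot E'$ is the same for all of them, and $(R_I\cdot R_J)_z=b^2/(-E'^2)$ for $I\ne J$. The projection formula gives
$$\frac{(ekb)^2}{-E'^2}=|G_z|\,\frac{(\hat C\cdot E)^2}{-E^2}=|G_z|\,mn .$$
Hence $\varepsilon_P=k(k-1)\,mn/k^2$. ∎

**Example 6.** Let $E$ be a smooth plane cubic with a flex as origin. Let
$$Z=\{(p_1,p_2,p_3)\in E^3:\ p_1+p_2+p_3=0\},\qquad G=S_3 .$$
Then $X$ is the dual plane, and the branch curve is the dual sextic $C$, with nine cusps. Each cusp has $k=3$, so $\sum\varepsilon_P=9\cdot4=C^2$.

For the two-dimensional $V$ we have $q_V=1$. However, $s_V=0$ because $Z$ is smooth, and $X$ has no fibration. So the strict inequality in Theorem C cannot be relaxed. Also, the condition $V^{I_R}=0$ in the definition of $B_V$ cannot be replaced by "$I_R$ acts nontrivially".

**Example 7.** Let $Z$ be the blow-up of a simple abelian surface at its sixteen 2-torsion points, and let $X=Z/\pm1$ be the Kummer K3 surface. For the nontrivial character, $B_\chi$ consists of sixteen disjoint $(-2)$-curves. We have $q_\chi=2$ and $s_\chi=0$. All $c_\chi(\varphi)$ vanish, since $Z$ maps onto no curve of positive genus. So the exclusions in (a) and (d) are both needed, even for double covers.

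## 6. Proof of Theorem D

Put $U=\mathbb P^2_w\setminus C_\Gamma$. The cubic $\Gamma$ avoids the vertices of $\mathbb P^2$, since otherwise it would have two tangents at one point. So $C_\Gamma$ is irreducible, and it meets the coordinate triangle of $\mathbb P^2_w$ exactly in the three vertices.

The complement of these vertices is smooth and simply connected, as shown in §4. Hence $H_1(U,\mathbb Z)$ is generated by one meridian, and $U$ has at most one connected cyclic triple cover $U'$. We construct it below. A homeomorphism of complements lifts to these covers and preserves their intersection forms up to sign. It therefore suffices to prove the following.

**Claim.** *$H_2(U',\mathbb Z)$ contains a class of square $\pm2$ if and only if the three flexes are collinear.*

### Step 1: compactifying the cover

The map $\Phi$ is monomial and birational. Choose a smooth projective toric surface $Y$ dominating both $\mathbb P^2_w$ and $\mathbb P^2$. The strict transforms $F_1,F_2,F_3$ of the three axes of $\mathbb P^2_w$ are contracted to the three distinct vertices of $\mathbb P^2$. We obtain $U$ from $Y$ by removing $\Gamma$ and all toric boundary curves other than the $F_i$.

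Let $S=\{t^3=\gamma\}\subset\mathbb P^3$. This is a smooth cubic surface, and $S\to\mathbb P^2$ is étale outside $\Gamma$. There are nine points $p$ over the vertices. Over each coordinate line there are three coplanar lines, whose sum has class $-K_S$. Each of these nine lines contains exactly two of the nine points, and each point lies on exactly two of the lines.

Put $\hat S=S\times_{\mathbb P^2}Y$. The map $\rho:\hat S\to S$ is a sequence of blow-ups over the nine points. We have $U'=\hat S\setminus D$, where $D$ consists of:

* the ramification curve, of class $-\rho^*K_S$;
* the strict transforms of the nine lines;
* all $\rho$-exceptional curves, except one curve $F_p$ over each $p$.

Consider the exact sequence, with integer coefficients,
$$H_2(U')\to H_2(\hat S)\to H_2(\hat S,U')\cong H^2(D).$$
It shows that $H_2(U')$ maps onto the lattice $D^\perp$ of classes orthogonal to all components of $D$. This map preserves intersection numbers.

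### Step 2: reduction to the cubic surface

We show that $D^\perp$ contains a class of square $\pm2$ if and only if $H_2(S,\mathbb Z)$ contains a class $u$ of square $-2$ orthogonal to the nine lines.

Given such a $u$, it is also orthogonal to $K_S$, so $\rho^*u\in D^\perp$.

Conversely, let $v\in D^\perp$ have square $\pm2$. Write it as an orthogonal sum
$$v=\rho^*u+\sum_pv_p,$$
where $v_p$ lies in the negative definite lattice spanned by the exceptional curves over $p$. We have $u\in K_S^\perp$, which is even and negative definite. So $v^2=-2$. If $u\ne0$, then all $v_p$ vanish and $u$ is the required class.

Suppose $u=0$, and put $n_p=v\cdot F_p$. Since $v$ is orthogonal to the other exceptional curves, $v_p\ne0$ if and only if $n_p\ne0$. If one of the nine lines $L$ contains $p$ and $p'$, then
$$0=v\cdot\rho^*L=\mu\,n_p+\mu'\,n_{p'},$$
where $\mu,\mu'>0$ are the coefficients of $F_p$ and $F_{p'}$ in $\rho^*L$. So $v_p\neq0$ implies $v_{p'}\ne0$.

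Apply this to both lines through a point with $v_p\ne0$. We find a nonzero component of $v$ over each of the three vertices. Then $v^2\le-3$, a contradiction.

### Step 3: the configuration of lines

Let $\zeta=e^{2\pi i/3}$. On the coordinate line $\ell_i$, write $\gamma|_{\ell_i}=m_i^3$ with $m_i$ linear. The lines of $S$ over $\ell_i$ are $L_{ij}=\{t=\zeta^jm_i\}$, for $j\in\mathbb Z/3$.

Normalize so that $m_1=m_2$ at $\ell_1\cap\ell_2$ and $m_2=m_3$ at $\ell_2\cap\ell_3$. Then $m_3=\zeta^rm_1$ at the remaining vertex, for some $r\in\mathbb Z/3$. We have $r=0$ exactly when the $m_i$ are restrictions of one linear form, that is, when the flexes are collinear.

The intersection numbers are $L_{ij}^2=-1$, $L_{ij}\cdot L_{ik}=1$ for $j\ne k$, and
$$L_{1j}\cdot L_{2k}=L_{2j}\cdot L_{3k}=\delta_{jk},\qquad L_{3j}\cdot L_{1k}=\delta_{j+r,k}.$$

**The non-collinear case.** Put $\xi_i=\sum_j\zeta^jL_{ij}\in H_2(S,\mathbb C)$. Then
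$$\det(\xi_i\cdot\bar\xi_{i'})=27\det\begin{pmatrix}-2&1&\zeta^r\\1&-2&1\\\zeta^{-r}&1&-2\end{pmatrix}=27(\zeta^r+\zeta^{-r}-2)\ne0 .$$
So $\xi_1,\xi_2,\xi_3$ are linearly independent. The $\xi_i$, the $\bar\xi_i$ and $K_S$ lie in three different eigenspaces of the deck transformation. Hence the nine lines span a space of dimension $7=b_2(S)$, and no nonzero class is orthogonal to all of them.

**The collinear case.** The lines $L_{10},L_{21},L_{32}$ are pairwise disjoint. Contracting them gives the del Pezzo surface of degree six. Let $l,e_1,e_2,e_3$ be the standard basis of its Picard group.

Each of the other six lines meets exactly two of the contracted lines. Its image $al-\sum b_ie_i$ therefore has square $1$ and anticanonical degree $3$. That is,
$$\sum b_i^2=a^2-1,\qquad\sum b_i=3(a-1).$$
Since $a$ is an integer,
$$\sum_{i<j}(b_i-b_j)^2=3\sum b_i^2-\Big(\sum b_i\Big)^2=6(a-1)(2-a)\le0 .$$
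So $b_1=b_2=b_3$. The pull-back of $e_1-e_2$ to $S$ thus has square $-2$ and is orthogonal to all nine lines. This proves the Claim and Theorem D. ∎

**The open case of [ACM1].** The curves $\mathcal C_\lambda$ of [ACM1, §5.4] are the curves $C_\Gamma$ with $w=(1,1,3)$, $\beta=(a,b)$ and
$$\gamma=(\lambda x_1+x_2-x_3)^3+(x_1-x_2+x_3)^3+(-\lambda x_1+\lambda x_2+x_3)^3,\qquad\lambda^3=1 .$$
The three linear forms have determinant $-(1+\lambda)^2\ne0$, so the cubic is smooth. Its restrictions to the coordinate lines are $(\lambda x_2+x_3)^3$, $(x_1+x_3)^3$ and $(\lambda x_1+x_2)^3$. The flexes $[0:1:-\lambda]$, $[1:0:-1]$, $[1:-\lambda:0]$ are collinear exactly when $\lambda=1$. Hence $\mathcal C_1$ and $\mathcal C_\zeta$ form a Zariski pair for $(a,b)=(2,2)$ as well.
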